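\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref,times,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}[thm]
\newtheorem*{rmk*}{Remark}

\def\dist{\mathrm{dist}}
\def\one{\mathbf{1}}
\def\J{\mathcal{J}}
\def\I{\mathcal{I}}
\def\M{\mathcal{M}}

\numberwithin{equation}{section}
\begin{document}

\title{Optimal exponents for non-monotone Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact range of validity of the fractional moment bound of Elgart,
Shamis and Sodin for Schr\"odinger operators with $k\times k$ matrix potentials
$v(x)A+B$ at strong disorder. For $\alpha$-regular random variables the critical
exponent is $\alpha/m$, where $m=\min(k,2\nu+1)$ and $\nu$ is the number of
eigenvalues of $A$ of the minority sign. All lower moments of the resolvent decay
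exponentially, with no moment assumption on the potential. The endpoint depends on
the signature of $A$. If the signature is non-zero, the Wegner estimate holds with
the critical exponent. If it is zero, the estimate can fail at arbitrarily large
coupling $g$, and the optimal exponent falls short of the critical one by a quantity
of order $g^{-2\alpha/k}$.
\end{abstract}

\section{Introduction}
\subsection{Random block operators}

In the Anderson model, each eigenvalue is a non-decreasing function of each random
variable. Wegner's bound on the density of states \cite{W} and the fractional moment
method of Aizenman and Molchanov \cite{AM} both start from this fact. It is lost for
matrix potentials $V(x)=v(x)A+B$ as soon as the Hermitian $k\times k$ matrix $A$ has
eigenvalues of both signs. A basic example, proposed by Spencer, is
\begin{equation}\label{eq:spencer}
V(x)=\begin{pmatrix} v(x)&a\\ a&-v(x)\end{pmatrix}.
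\end{equation}

Elgart, Shamis and Sodin \cite[Theorem~1.1]{ESS} proved that, for invertible $A$ and
at strong disorder, the $s$-th moment of the resolvent decays exponentially if
\begin{equation}\label{eq:ess}
0<s\le \frac{\alpha q}{k(2\alpha+q)}~.
\end{equation}
Here the law of $v(x)$ is $\alpha$-regular and has a finite moment of order $q$. As a
consequence, the integrated density of states is $s$-H\"older. The exponent
\eqref{eq:ess} deteriorates as $k$ grows or $q$ decreases, and it never reaches
$\alpha/k$. For \eqref{eq:spencer} with a bounded density, the missing endpoint $1/2$
is the exponent conjectured by Spencer (see \cite{ESS}).

\vspace{.3cm}{\it Summary of results.}
We work with the class of operators of \cite{ESS}. Theorem~\ref{thm} extends the
fractional moment bound from \eqref{eq:ess} to
\[ 0<s<\frac{\alpha}{m}~,\qquad s\le\frac{\alpha q}{\alpha+q}~, \]
where $m\le k$ is determined by the signs of the eigenvalues of $A$. For instance,
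$m\le3$ if $A$ has one negative eigenvalue, however large $k$ is. The moment
assumption and the second restriction are needed only for the improvement of the bound
at high energies.

Theorem~\ref{thm:end} deals with the endpoint. If $m$ is odd, the resolvent satisfies
a weak-type estimate with exponent $\alpha/m$, and the integrated density of states is
$\alpha/m$-H\"older. If $m$ is even, we lose $O(g^{-2\alpha/m})$ in the exponent.
Theorem~\ref{thm:opt} shows that neither restriction on $s$ can be relaxed, and that
the loss for even $m$ does occur. In particular, the exponent $1/2$ fails for the
potential \eqref{eq:spencer} with a suitable hopping matrix of rank one. (This example
has no bearing on Spencer's conjecture for scalar hopping.)

Two ideas drive the proofs. First, as a function of one random variable, a quadratic
form of the resolvent cannot resemble a pole of order greater than $m$, on any scale.
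This yields a pointwise expansion in which resonant variables are replaced, one at a
time, by non-resonant constants. Second, when $m$ is odd and the order $m$ is attained,
the quadratic form is comparable to the squared modulus of a rational function. Such a
square has poles of even order only, so critical singularities at different sites
cannot reinforce one another.

\vspace{.3cm}{\it Relation to earlier work.}
To our knowledge, \eqref{eq:ess} is the best published range for this class. From
\cite{ESS} we take the idea of proving the a priori bound self-consistently, using that
the resolvent is a rational function of bounded degree in each variable. Sublevel set
estimates replace monotonicity also in the works of Bourgain \cite{B} and of Elgart,
Tautenhahn and Veseli\'c \cite{ETV}. For particular block models, Kirsch, Metzger and
M\"uller \cite{KMM} and Gebert and M\"uller \cite{GM} obtained Wegner estimates by
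bounding a derivative of the eigenvalues from below, as Klopp \cite{Kl} did for
alloy-type potentials; our argument at high energies is in the same spirit. Elgart and
Schmidt \cite{ES} and Imbrie and Mavi \cite{IM} studied close eigenvalues of block
operators.

The number $2\nu+1$ is the classical bound on the length of Jordan chains at a real
eigenvalue in a Pontryagin space \cite{GLR}. Its function-theoretic counterpart is the
factorisation of generalised Nevanlinna functions \cite{DLLS}. We need a uniform
quantitative version, which we prove directly. The example for even $m$ is a dimerised
form of Dyson's chain \cite{Dy} with a staggered mass. Disorder-dependent power laws
for such chains are well known; see \cite{DSB,DMSSB} and the references there.

\subsection{Notation and statement of results}

Consider a finite or countable graph with vertex set $\mathcal V$ and degrees bounded
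by $\kappa$. Given $g>0$, define an operator on $\ell^2(\mathcal V)\otimes\mathbb C^k$ by
\[ (H\psi)(x)=V(x)\psi(x)+g^{-1}\sum_{y\sim x}K(x,y)\psi(y)~,\qquad
   V(x)=v(x)A(x)+B(x)~. \]
The real random variables $v(x)$ are independent, with laws $\mu_x$. The $k\times k$
matrices $A(x)=A(x)^*$, $B(x)=B(x)^*$ and $K(x,y)=K(y,x)^*$ are not random. The
hypotheses are labelled as in \cite{ESS}:
\begin{enumerate}
\item[{\bf A1}] $\mu_x[t-\epsilon,t+\epsilon]\le C_{\bf A1}\epsilon^\alpha$ for all
$t\in\mathbb R$ and $\epsilon>0$, where $0<\alpha\le1$;
\item[{\bf A2}] $\int|t|^q\,d\mu_x(t)\le C_{\bf A2}$, where $q>0$;
\item[{\bf B1}] $\|A(x)\|\le C_{\bf B1}$ and $\|A(x)^{-1}\|\le C_{\bf B1}$;
\item[{\bf B2}] $\|B(x)\|\le C_{\bf B2}$;
\item[{\bf B3}] $\|K(x,y)\|\le C_{\bf B3}$.
\end{enumerate}
All the theorems assume {\bf A1} and {\bf B1}--{\bf B3}, whereas {\bf A2} is assumed
only where it is mentioned. Let $n_\pm(A)$ be the numbers of positive and negative
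eigenvalues of $A$, and put
\[ \nu=\max_x\min\{n_+(A(x)),n_-(A(x))\}~,\qquad m=\min(k,2\nu+1)~,\qquad
   p=\frac\alpha m~. \]
Thus $m$ is even exactly when some $A(x)$ has signature zero, and then $m=k$.

Angle brackets denote expectation. We set $G_\lambda=(H-\lambda)^{-1}$, and write
$\langle\|G_{\lambda+i0}(x,y)\|^s\rangle$ for
$\limsup_{\eta\to+0}\langle\|G_{\lambda+i\eta}(x,y)\|^s\rangle$. Constants $C$ may
change from line to line. They depend on $k$, $\kappa$, the parameters in the
hypotheses and, except in Theorem~\ref{thm:end} and its corollary, on $s$. They do not
depend on $g$, $\lambda$ or the size of the graph.

\begin{thm}\label{thm}
Let $0<s<\alpha/m$. There is $C$ such that the following holds for all
$\lambda\in\mathbb R$ and $x,y\in\mathcal V$.
\begin{enumerate}[(a)]
\item If $g\ge C$, then
\begin{equation}\label{eq:a}
\langle\|G_{\lambda+i0}(x,y)\|^s\rangle\le C\,(C/g)^{s\,\dist(x,y)}~.
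\end{equation}
\item If {\bf A2} holds, $s\le\frac{\alpha q}{\alpha+q}$ and $g\ge C/(1+|\lambda|)$, then
\begin{equation}\label{eq:b}
\langle\|G_{\lambda+i0}(x,y)\|^s\rangle\le\frac{C}{(1+|\lambda|)^s}
\left(\frac{C}{g(1+|\lambda|)}\right)^{s\,\dist(x,y)}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:end}
There is $C$ such that, for every finite graph and all $g\ge C$, $\lambda\in\mathbb R$,
$x,y\in\mathcal V$ and $t>0$,
\[ \mathbb P\{\|G_\lambda(x,y)\|>t\}\le L_s\,t^{-s} \]
in each of the following cases:
\begin{enumerate}[(a)]
\item $m$ is odd, $s=p$, and $L_s=C$;
\item $m$ is even, $p/2\le s\le p-Cg^{-2p}$, and $L_s=C/(p-s)$.
\end{enumerate}
\end{thm}

We call $H$ {\em homogeneous} if the graph is $\mathbb Z^d$ and $\mu_x,A,B,K$ are
translation invariant. Its density of states $\rho$ is then the weak limit of the
normalised mean eigenvalue distributions of the restrictions of $H$ to growing boxes.

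\begin{cor}\label{cor:weg}
In the setting of Theorem~\ref{thm:end}, the mean number of eigenvalues of $H$ in an
interval $I$ is at most $kL_s|I|^s\,\#\mathcal V$. Hence $\rho(I)\le L_s|I|^s$ for
homogeneous operators.
\end{cor}

These results are optimal for the class under consideration.

\begin{thm}\label{thm:opt}
Let $0<\alpha\le1$, $q>0$, $k\ge1$ and $0\le\nu\le k/2$. Each of the following
properties is enjoyed by some homogeneous operator which satisfies {\bf A1}--{\bf B3}
with these parameters, and whose data $\mu_x,A,B,K$ do not depend on $g$.
\begin{enumerate}[(a)]
\item $\langle\|G_{0+i0}(x,x)\|^s\rangle=\infty$ for $s\ge p$, and
$\rho[-\epsilon,\epsilon]\ge\epsilon^p/k$ for $0<\epsilon\le1$.
\item $\sup_\lambda|\lambda|^s\langle\|G_{\lambda+i0}(x,x)\|^s\rangle=\infty$ for
$s>\frac{\alpha q}{\alpha+q}$.
\item (For even $m$.) For every $g>e^{\nu/\alpha}$, the integrated density of states is
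not $s$-H\"older for any $s>p-p\,g^{-2p}$.
\end{enumerate}
\end{thm}

\subsection{Extensions}

\paragraph{Energies of definite type.}
An individual operator may do better than the class. Consider the following condition on
$\lambda$, in which $0<\epsilon_0<1/2$:
\begin{enumerate}
\item[{\bf D}] if $x\in\mathcal V$, $w\in\mathbb R$, $\|u\|=1$ and
$\|(wA(x)+B(x)-\lambda)u\|\le\epsilon_0$, then $|u^*A(x)u|\ge\epsilon_0$.
\end{enumerate}

\begin{thm}\label{thm:def}
At an energy satisfying {\bf D}, Theorem~\ref{thm}(a) holds for all $0<s<\alpha$.
\end{thm}

Suppose that $A$ and $B$ do not depend on $x$. By compactness, {\bf D} holds with some
$\epsilon_0$ unless an analytic eigenvalue branch of $wA+B$ has a critical point at
height $\lambda$, or two branches cross there with slopes of opposite signs. The
branches are algebraic and non-constant, so only finitely many energies are excluded.

\paragraph{Dynamical localisation.}
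It is shown in \cite[Section~4]{ESS} that, for a homogeneous operator, exponential decay
of a fractional moment, uniformly over boxes and over a bounded energy interval, implies
exponential decay of the mean eigenfunction correlator of that interval. By
Theorem~\ref{thm}(a), this form of dynamical localisation holds for $g\ge C$ without
{\bf A2}.

\section{Proof of theorems}

Unless we say otherwise, the graph is finite and connected, $\lambda$ is real, and
$g\ge4\kappa C_{\bf B3}$. We abbreviate $G=G_\lambda$ and $d(x,y)=\dist(x,y)$.
Lemmas~\ref{lem:remez} and~\ref{lem:odd} are proved in Section~\ref{s:rat}, and
Theorem~\ref{thm:opt} in Section~\ref{s:opt}.

Call the site $x$ {\em resonant} if $v(x)$ lies in
\[ \J_x=\{w\in\mathbb R:\ wA(x)+B(x)\text{ has an eigenvalue in }
   (\lambda-\tfrac12,\lambda+\tfrac12)\}~. \]
By Weyl's inequality, $\J_x$ is covered by $k$ intervals of length at most $C$. If $x$
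is not resonant, the equation $(H-\lambda)G=1$ gives
\begin{equation}\label{eq:step}
\|G(x,y)\|=\|G(y,x)\|\le2\delta_{xy}+Cg^{-1}\max_{z\sim x}\|G(z,y)\|~.
\end{equation}
The restriction of $H-\lambda$ to any set of non-resonant sites has an inverse of norm
at most $4$. Hence $\det(H-\lambda)$, as a polynomial in the variables at the resonant
sites, has a non-zero leading coefficient. None of the laws used below has an atom in
$\J_x$. Therefore $H-\lambda$ and all its restrictions are almost surely invertible, and
we ignore the exceptional null sets.

Fix a site $x$, a vector $\phi$, and all the variables except $v(x)$. Then
$f=\phi^*G\phi$ is a ratio of polynomials of degree at most $k$ in $v(x)$, with
denominator $\det(H-\lambda)$. Let $\ell_x$ be the minimum of $1$ and the distance from
$v(x)$ to the complex zeros of this denominator.

\begin{lemma}\label{lem:remez}
Let $f\not\equiv0$ and $C_0>0$. If $w\in\mathbb R$ is within distance $C_0$ of $v(x)$
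and at distance at least $1/2$ from the zeros of $f$, then
\[ |f(v(x))|\le C(k,C_0)\,\ell_x^{-m}\,|f(w)|~. \]
\end{lemma}

\subsection{Exponential decay}

The laws will enter only through the quantities
\[ Q(h)=\sup_{x,t}\mu_x(\J_x\cap[t,t+h])~,\qquad
   \I(\sigma)=\int_0^1Q(h)\,h^{-1-\sigma}\,dh~. \]

\begin{prop}\label{prop:decay}
Assume {\bf B1}--{\bf B3}, and let $0<s<1$. In place of {\bf A1}, assume either
{\rm(I)} $\I(ms)\le C_\I$, or {\rm(II)} {\bf D} holds and $\I(s)\le C_\I$. Then
$\langle\|G(x,y)\|^s\rangle\le C(C/g)^{s\,d(x,y)}$ for $g\ge C$.
\end{prop}

Let $\mathcal W_x$ be the set of integers outside $\J_x$ which lie within distance $C_0$
of $\J_x$. We take the constant $C_0$ so large that every point of $\J_x$ has $k+1$
points of $\mathcal W_x$ within distance $C_0$. Note that $\#\mathcal W_x\le C$.

Fix $y$. A {\em record} $\omega$ consists of an integer $j\ge0$, its {\em depth}, and a
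list $(z_1,w_1),\dots,(z_r,w_r)$ with $0\le r\le2j+2$. Here the $z_i$ are distinct sites
with $d(z_i,y)\le j$, and $w_i\in\mathcal W_{z_i}$. A superscript $\omega$ indicates
that each $v(z_i)$ has been replaced by $w_i$.

Put $\theta=L/g$, where $L=1$ in case (I) and
$L=\sqrt k\,(1+\kappa C_{\bf B3})/\epsilon_0$ in case (II). For a set of sites $S$ let
\[ Y_S=\max_{a,b\in\mathcal V}\theta^{\,d(a,S)+d(b,S)}\|G(a,b)\|~,\qquad Y=Y_{\{y\}}~. \]

\begin{lemma}\label{lem:rec}
Under the assumptions of Proposition~\ref{prop:decay}, let $g\ge C$. There is a
non-random family of records, at most $C^{j+1}$ of them of depth $j$, and there are
events $\Omega_\omega$ whose union has probability one, such that:
\begin{enumerate}[(i)]
\item on $\Omega_\omega$ we have $|v(z_i)-w_i|\le C_0$ for all $i$, and
$v^\omega(y)\notin\J_y$;
\item the average of $(1+Y)^s\one_{\Omega_\omega}$ over $v(z_1),\dots,v(z_r)$ is at most
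$C^{j+1}\theta^{2sj}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Case (I).} We use two moves. First, if $z$ is resonant, there is
$w\in\mathcal W_z$ with $|w-v(z)|\le C_0$ and
\begin{equation}\label{eq:move1}
1+Y_S\le C\ell_z^{-m}\,(1+Y_S)\big|_{v(z)=w}~.
\end{equation}
Indeed, let $Y_S$ be attained at $(a,b)$, and choose unit vectors $e,e'$ with
$e^*G(a,b)e'=\|G(a,b)\|$. For one of the two vectors
$\phi=\theta^{d(a,S)}\delta_a\otimes e\pm\theta^{d(b,S)}\delta_b\otimes e'$ we have
$|\phi^*G\phi|\ge2Y_S$. With this $\phi$ held fixed, $|\phi^*G\phi|\le4Y_S$ for every
value of $v(z)$. Among $k+1$ integers, one is at distance at least $1/2$ from the zeros
of $f$, so Lemma~\ref{lem:remez} gives \eqref{eq:move1}.

Second, if no site of $S$ is resonant, then
\begin{equation}\label{eq:move2}
Y_S\le C+C\theta^2\max_{a',b'}Y_{\{a',b'\}}~,
\end{equation}
where $a'$ and $b'$ run over the neighbours of the sites of $S$. To see this, let $Y_S$
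be attained at $(a,b)$. If $a\notin S$, take $a'$ with $d(a,a')=d(a,S)-1$. If $a\in S$,
use \eqref{eq:step} to pass from $a$ to a neighbour $a'$. Either way we gain a factor
$\theta$, and the same argument applies to $b$. By \eqref{eq:move2}, there is $C_1$ such
that $Y_S>C_1$ implies $1+Y_S\le C\theta^2(1+Y_{S'})$ for some $S'=\{a',b'\}$.

Start from $S_0=\{y\}$. Given $S_i$, replace the variables at its resonant sites, one
after the other, using \eqref{eq:move1}. If now $Y_{S_i}\le C_1$, stop; otherwise pass
to $S_{i+1}=S_i'$. No variable is replaced twice. After the last replacement each step
at least doubles $1+Y_{S_i}$, which cannot exceed $1+\|G\|$. Thus the procedure stops at
some $i=j$. It produces a record of depth $j$ which satisfies (i), whose sites were
resonant, and for which
\begin{equation}\label{eq:exp}
1+Y\le C^{j+1}\theta^{2j}\prod_{i=1}^r
\Big(\ell_{z_i}\big|_{v(z_1)=w_1,\dots,v(z_{i-1})=w_{i-1}}\Big)^{-m}.
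\end{equation}
Let $\Omega_\omega$ be the event that $\omega$ has these three properties. There are at
most $(2\kappa)^{2j}$ sequences $S_0,\dots,S_j$, hence at most $C^{j+1}$ possible records
of depth $j$. Whatever the values of the other variables,
\[ \int_{\J_z}\ell_z^{-ms}\,d\mu_z\le1+2kms\,\I(ms)\le C~. \]
The $i$-th factor in \eqref{eq:exp} does not depend on $v(z_1),\dots,v(z_{i-1})$.
Integrating over $v(z_1)$, then over $v(z_2)$, and so on, we obtain (ii).

\vspace{2mm}\noindent{\bf Case (II).}
If $Y<L$, use a record of depth $0$ which replaces $v(y)$ if $y$ is resonant, and is
empty otherwise. This event contributes at most $C$ to (ii).

Suppose that $Y\ge L$ is attained at $(a,b)$, where $j=d(a,y)\ge d(b,y)$. Choose a
standard basis vector $e$ such that $u=G(a,b)e$ has norm at least $\|G(a,b)\|/\sqrt k$.
By maximality, $\|G(a',b)\|\le\theta^{-1}\|G(a,b)\|$ for $a'\sim a$. Since
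$\|G(a,b)\|\ge L$,
\[ \|(V(a)-\lambda)u\|\le1+\kappa C_{\bf B3}L^{-1}\|G(a,b)\|\le\epsilon_0\|u\|~. \]
In particular, $a$ is resonant. Use a record of depth $j$ which replaces $v(a)$, and
also $v(y)$ if $y$ is resonant, in accordance with (i). There are at most $C\kappa^j$
such records.

By {\bf D}, the function $f=\theta^{2d(b,y)}e^*G(b,b)e$ of $v(a)$ satisfies
\[ |f|\le Y~,\qquad
   |f'|=\theta^{2d(b,y)}|u^*A(a)u|\ge\epsilon_0k^{-1}\theta^{-2j}Y^2~. \]
If $t\le Y<2t$, then $v(a)$ belongs to
$\{|f|\le2t,\ |f'|\ge\epsilon_0k^{-1}\theta^{-2j}t^2\}$. As $f$ is real and rational of
degree at most $k$, this set consists of at most $C$ intervals, each of length at most
$C\theta^{2j}/t$. Summing over $b$, $e$ and $t=1,2,4,\dots$, we bound the average over
$v(a)$ in (ii) by
\[ C^{j+1}\sum_tt^sQ(\theta^{2j}/t)\le C^{j+1}\theta^{2sj}\,\I(s)~.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
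Let $\vartheta=C_2\theta^s$, where $C_2$ is chosen below and $g$ is so large that
$\vartheta\le1$. Let $N$ be the maximum of
$\vartheta^{-d(x,y)}\langle\|G(x,y)\|^s\rangle$ over $x,y$ and over all the operators
obtained by replacing some of the $v(z)$ with constants from $\mathcal W_z$. Such
replacements do not increase $Q$, so Lemma~\ref{lem:rec} applies to all these operators.
Summing (ii) over the records, we see that $N<\infty$.

We have $\|G(z_i,y)\|\le\theta^{-j}Y$, and
\[ G(x,y)=G^\omega(x,y)+\sum_i(w_i-v(z_i))\,G^\omega(x,z_i)A(z_i)G(z_i,y)~. \]
On $\Omega_\omega$ the sites $y,z_1,\dots,z_r$ are not resonant after the replacement.
Applying \eqref{eq:step} to $G^\omega$, we get on this event
\[ \|G(x,y)\|^s\le C\theta^{-sj}(1+Y)^s\sum_{z\in\{y,z_1,\dots,z_r\}}
   \Big(\delta_{xz}+\theta^s\sum_{z'\sim z}\|G^\omega(x,z')\|^s\Big)~. \]
The sum over $z$ does not depend on $v(z_1),\dots,v(z_r)$. Since
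$d(x,z)\ge d(x,y)-j$, its mean is at most $C(j+1)\vartheta^{d(x,y)-j}(1+N/C_2)$. Now use
(ii) and sum over the records:
\[ N\le(1+N/C_2)\sum_{j\ge0}C_3^{\,j+1}C_2^{-j}~, \]
where $C_3$ does not depend on $C_2$. The choice $C_2=4C_3$ gives $N\le2C_3$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm} and~\ref{thm:def}]
We first bound $\langle\|G_\lambda(x,y)\|^s\rangle$ on finite graphs. By {\bf A1},
$\I(\sigma)\le C$ for each $\sigma<\alpha$. Thus case (I) of
Proposition~\ref{prop:decay} gives \eqref{eq:a} for $s<\alpha/m$, and case (II) gives it
for $s<\alpha$ under {\bf D}.

In view of \eqref{eq:a}, it suffices to prove \eqref{eq:b} for
$|\lambda|\ge\max(1,4C_{\bf B2})$. Consider $H/|\lambda|$ at the energy $\pm1$. It has
variables $v(x)/|\lambda|$, coupling $g|\lambda|$, and matrices
$\tilde B=B/|\lambda|$ of norm at most $1/4$. If $\|u\|=1$ and
$\|(wA+\tilde B\mp1)u\|\le1/2$, then $\|wAu\mp u\|\le3/4$, whence
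\[ \frac1{4C_{\bf B1}}\le|w|\le2C_{\bf B1}~,\qquad
   |u^*Au|\ge\frac1{4|w|}\ge\frac1{8C_{\bf B1}}~. \]
So the rescaled operator satisfies {\bf D}. Moreover, {\bf A1} and {\bf A2} give
$Q(h)\le C\min\{(|\lambda|h)^\alpha,|\lambda|^{-q}\}$ for it, and therefore
$\I(s)\le C|\lambda|^{s(1+q/\alpha)-q}\le C$. Case (II) yields \eqref{eq:b}.

Next, by subharmonicity,
\[ \|G_{\lambda+i\eta}(x,y)\|^s\le\frac1\pi\int
   \frac{\eta}{(E-\lambda)^2+\eta^2}\,\|G_E(x,y)\|^s\,dE~. \]
After adjusting the constants, the bounds just proved hold for all $E$ in a fixed
neighbourhood of $\lambda$; note that {\bf D} holds with $\epsilon_0/2$ when
$|E-\lambda|\le\epsilon_0/2$. The other energies contribute $O(\eta)$, uniformly in the
graph. Indeed, Boole's equality and polarisation give
$|\{E:\|G_E(x,y)\|>t\}|\le C/t$, so the integral of $\|G_E(x,y)\|^s$ over a unit interval
is at most $C$. For an infinite graph, pass to the limit along finite subgraphs at fixed
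$\eta$, by strong resolvent convergence. Finally let $\eta\to+0$.
\end{proof}

\begin{rmk*}
In the range \eqref{eq:ess}, and in part (a) for all $s<\alpha/k$, one also retains the
dependence on $\kappa$ found in \cite{ESS}. In these ranges $\I(ks)\le C$ (after
rescaling, at high energies). The proof of Lemma~\ref{lem:remez} applies to every entry
of $G$, with $k$ in place of $m$. Replacing $v(y)$ alone, we get
$N_n\le C(\delta_{n0}+\kappa g^{-s}N_{n-1})$ for $n\ge0$, with $C$ independent of
$\kappa$. Here $N_n$ is the largest value of $\langle\|G(x,y)\|^s\rangle$ with
$d(x,y)\ge n$ among the operators used to define $N$. It is finite, as one sees by
replacing all the resonant variables.
\end{rmk*}

\subsection{The critical exponent}

In this subsection the energy $\lambda=\lambda(x)$ may depend on the site, and the
$\mu_x$ are arbitrary measures of mass at most one which satisfy {\bf A1} with the
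constant $\max(C_{\bf A1},2)$. We call such data {\em admissible}. Angle brackets denote
integration against $\prod\mu_x$. Both \eqref{eq:step} and Lemma~\ref{lem:remez} remain
valid.

If $m$ is even, let $p/2\le s<p$, and let $\mathcal T$ be the set of positive constants.
If $m$ is odd, let $s=p$, and let $\mathcal T$ be the set of all functions $|R|^2$, where
$R\not\equiv0$ is a ratio of polynomials of degree at most $2k^3$ in each variable
$v(z)$. For a function $U$ of the variables, put
\[ [U]=\sup_{T\in\mathcal T}\big\langle T^s\,\one_{\{|U|>T\}}\big\rangle~. \]
This quantity is monotone in $|U|$ and homogeneous of degree $s$. Also $[1]\le1$ and
$[\max(|U_1|,|U_2|)]\le[U_1]+[U_2]$. For odd $m$, a bound on $[U]$ is a weak-type
estimate in which the threshold may be random, provided that it is a square. This
stronger statement is the one that can be proved recursively.

Let $m$ be odd. Given $x$ and $\phi$, let $X$ be the $k\times m$ matrix with columns
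\[ (G(x,x)A(x))^a\,(G\phi)(x)~,\qquad0\le a<m~. \]
Let $\mathcal R$ consist of all ratios of a minor of $X$ of order $\nu+1$ to a minor of
order $\nu$, neither of which vanishes identically. (The minor of order $0$ is $1$.) By
Cramer's rule, $|R'|^2\in\mathcal T$ for $R'\in\mathcal R$. Write
$\Delta(a,b)=\min(a/b,b/a)$.

\begin{lemma}\label{lem:odd}
Let $m$ be odd and $|R|^2\in\mathcal T$. Fix the variables other than $v(x)$ so that
$f=\phi^*G\phi$, $R$ and the elements of $\mathcal R$ are non-zero rational functions of
$v(x)$. Let $Z$ consist of their zeros and poles and of the zeros of $\det(H-\lambda)$.
Let $I$ be an interval and $w$ a real number, with
$\mathrm{diam}(I\cup\{w\})\le C_0$ and $\dist(w,Z)\ge1$. Then
\[ \int_I|R|^{2p}\,\one_{\{|R|^2<|f|\le2|R|^2\}}\,d\mu_x
   \le C|f(w)|^p\sum_{R'\in\mathcal R\cup\{R\}}
   \Delta\big(|f(w)|,|R'(w)|^2\big)^\gamma~, \]
where $\gamma=\gamma(k,\alpha)>0$, and $C$ may depend on $C_0$.
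\end{lemma}

\begin{prop}\label{prop:freeze}
Let $\phi$ be non-random and $x\in\mathcal V$. Then $[f]\le L_s\sup[f]'$, where $[f]'$
is computed after replacing $\mu_x$ with an admissible measure that vanishes on $\J_x$,
and the supremum is over all such measures. Here $L_s=C$ for odd $m$, and $L_s=C/(p-s)$
for even $m$.
\end{prop}

\begin{proof}
We may assume that $f\not\equiv0$. The restriction of $\mu_x$ to the complement of
$\J_x$ is one of the permitted measures. It remains to bound the contribution of each of
the $k$ intervals $I$ which cover $\J_x$. Choose an interval $I'$ disjoint from $\J_x$,
with $\mathrm{diam}(I\cup I')\le C$, whose length is a large constant depending on $k$.
Then, for almost all values of the other variables, at least half of the points
$w\in I'$ can be used in Lemmas~\ref{lem:remez} and~\ref{lem:odd}. The uniform
distribution on $I'$ is a permitted measure.

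If $m$ is even, Lemma~\ref{lem:remez} and {\bf A1} give
\[ \mu_x\{v\in I:|f(v)|>t\}\le C\min(1,|f(w)|/t)^p~. \]
Integrate over $w$ and the other variables, and use
\[ \big\langle\min(1,|U|/t)^p\big\rangle
   =\int_0^1p\tau^{p-1}\big\langle\one_{\{|U|>\tau t\}}\big\rangle\,d\tau
   \le\frac{p}{p-s}\,t^{-s}[U]~. \]
If $m$ is odd, write
\[ T^p\one_{\{|f|>T\}}=\sum_{i\ge0}2^{-ip}\,(2^iT)^p\,\one_{\{2^iT<|f|\le2^{i+1}T\}}~, \]
and apply Lemma~\ref{lem:odd} to each term. Integrate over $w$ and the other variables,
and use that, for every $T'\in\mathcal T$,
\[ \big\langle|U|^p\Delta(|U|,T')^\gamma\big\rangle
   \le C\sum_{i\in\mathbb Z}2^{-\gamma|i|}
   \big\langle(2^iT')^p\,\one_{\{|U|>2^iT'\}}\big\rangle\le C[U]~.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
Let $\M$ be the supremum of $[\,\|G(x,y)\|\,]$ over $x,y$ and all admissible data. Since
$\mathcal T$ contains the positive constants, it suffices to bound $\M$. By
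polarisation, $\|G(x,y)\|\le C\max|\phi^*G\phi|$, where $\phi$ runs over $4k^2$ fixed
vectors of norm at most $2$ supported on $\{x,y\}$. Applying
Proposition~\ref{prop:freeze} at every site, we reach data for which $\|G\|\le4$. Thus
$\M<\infty$.

Now apply it at $x$ and $y$ only. When these sites are not resonant, two applications of
\eqref{eq:step} give
\[ |\phi^*G\phi|\le C+Cg^{-2}\max_{a,b}\|G(a,b)\|~, \]
where $a$ and $b$ run over the neighbours of $x$ and $y$. Hence
$\M\le CL_s^2(1+g^{-2s}\M)$, which proves (a).

For (b) we must save one factor $L_s$. Define $\M_0$ like $\M$, but with $x=y$. Then a
single application of the proposition suffices, and
\begin{equation}\label{eq:M0}
\M_0\le\frac{C}{p-s}\,(1+g^{-2s}\M)~.
\end{equation}
Given $t>0$, let $G'$ be the resolvent obtained by lowering $\lambda(y)$ by $1/(2t)$.
Then
\[ G(x,x)-G'(x,x)=G(x,y)\,\big(2t+G(y,y)\big)^{-1}\,G(x,y)^*~. \]
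If $G(x,x)$, $G'(x,x)$ and $G(y,y)$ have norm at most $t$, the middle factor is at least
$1/(3t)$, and so $\|G(x,y)\|^2\le6t^2$. Consequently $\M\le C\M_0$.

By \eqref{eq:M0}, $\M\le C/(p-s)$ as soon as $g^{-2s}/(p-s)$ is smaller than a suitable
constant. This expression is convex in $s$. It equals $2g^{-p}/p$ at $s=p/2$, and for
large $g$ it is at most $2/C_*$ at $s=p-C_*g^{-2p}$. Taking $C_*$ large proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weg}]
Raise $\lambda(x)$ from $\inf I$ to $\sup I$, one site at a time. Each step increases
the number of negative eigenvalues of $H-\lambda$ by at most $k$. If the step at $x$
changes this number, then the resolvent before the step satisfies
$\det(1-\tau G(x,x))=0$ for some $0<\tau\le|I|$, so that $\|G(x,x)\|\ge1/|I|$. We have
proved Theorem~\ref{thm:end} for site-dependent energies, so this has probability at
most $L_s|I|^s$. Now sum over $x$.
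\end{proof}

\section{Estimates on rational functions}\label{s:rat}

Write $A=A(x)$, and let $z$ stand for the variable $v(x)$. By the Schur complement
formula there are a Hermitian matrix $M$, a vector $u\in\mathbb C^k$ and a real number
$f_\infty$, all independent of $z$, such that
\[ G(x,x)=(zA+M)^{-1}=:\Gamma(z)~,\quad(G\phi)(x)=\Gamma(z)u~,\quad
   f(z)=f_\infty+u^*\Gamma(z)u~. \]
We have no control over the size of $M$, $u$ or $f_\infty$, and the estimates below are
uniform in them. Let $Z\subset\mathbb C$ be a set of at most $C(k)$ points which contains
the zeros of $f$ and of $\det(zA+M)$.

For a rational function $h=c\prod(z-a_i)/\prod(z-b_i)$, define its size at distance $r$
from a point $v$ by
\[ \|h\|_{v,r}=|c|\,\frac{\prod\max(r,|v-a_i|)}{\prod\max(r,|v-b_i|)}~. \]
Fix $v\in\mathbb R$. Let $n(r)\le k$ be the number of poles minus the number of zeros of
$f$ in the disc $|z-v|<r$, counted with multiplicity. Then
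\begin{equation}\label{eq:jensen}
\|f\|_{v,r}=\|f\|_{v,1}\,\exp\int_r^1n(\tau)\,\frac{d\tau}{\tau}~.
\end{equation}
If $|w-v|\le C_0$ and $w$ is at distance at least $1/2$ from the zeros of $f$, a
comparison of the factors shows that
\begin{equation}\label{eq:unit}
\|f\|_{v,1}\le C|f(w)|~.
\end{equation}
Given $\Lambda\ge4$, call $r>0$ {\em clean} if $Z$ does not meet the annulus
$r/\Lambda<|z-v|<\Lambda r$. The values of $r$ which are not clean form an open set of
measure at most $2\,\#Z\log\Lambda$ with respect to $dr/r$.

\begin{prop}\label{prop:hankel}
There is $\Lambda=\Lambda(k)$ such that $n(r)\le m$ for every clean $r$. If moreover
$n(r)=m=2\nu+1$ and $r\le1$, then the $(\nu+1)$-st largest singular value $\sigma$ of
$X(v+r)$ satisfies
\[ C^{-1}r^{2m}\sigma^2\le|f(v+r)|\le C\sigma^2~. \]
\end{prop}

\begin{proof}
We may assume that $n=n(r)\ge1$. Put $F(\zeta)=f(v+r\zeta)/f(v+r)$. Each zero or pole of
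$F$ has modulus at most $1/\Lambda$ or at least $\Lambda$. Therefore
$F(\zeta)=\zeta^{-n}+O(1/\Lambda)$ for $|\zeta-1|\le1/2$, with a constant depending only
on $k$.

Let $\Gamma=\Gamma(v+r)$, and let $X_r$ be the matrix with columns
$r^a(\Gamma A)^a\Gamma u$, $0\le a<n$. Since
$f^{(l)}(v+r)=(-1)^l\,l!\,u^*(\Gamma A)^l\Gamma u$ for $l\ge1$, Cauchy's estimates give
\begin{equation}\label{eq:gram}
\frac{r\,(X_r^*AX_r)_{ab}}{f(v+r)}
=\frac{(-1)^{a+b+1}F^{(a+b+1)}(1)}{(a+b+1)!}=\binom{a+b+n}{n-1}+O(1/\Lambda)~.
\end{equation}
By Vandermonde's identity,
\[ \binom{a+b+n}{n-1}=\sum_{0\le a',b'<n}\binom a{a'}\binom{n}{n-1-a'-b'}\binom b{b'}~. \]
Thus the matrix of leading terms in \eqref{eq:gram} is congruent to a matrix with ones on
the antidiagonal and zeros below it. Shrinking the entries above the antidiagonal to zero
does not change the determinant. So this matrix has $\lceil n/2\rceil$ positive and
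$\lfloor n/2\rfloor$ negative eigenvalues. For large $\Lambda$ the same is true of the
Hermitian matrix on the left of \eqref{eq:gram}, and the moduli of its eigenvalues lie in
$[C^{-1},C]$. Hence $n_\pm(A)\ge\lfloor n/2\rfloor$, which gives $n\le2\nu+1$. As $n\le k$,
we obtain $n\le m$.

Now let $n=m=2\nu+1$. Put $h=|f(v+r)|/r$, and let $\sigma_r$ be the $(\nu+1)$-st singular
value of $X_r$. One of the matrices $\pm X_r^*AX_r$ has $\nu+1$ eigenvalues which are at
least $h/C$, and both are bounded above by $C_{\bf B1}X_r^*X_r$. Thus
$\sigma_r^2\ge h/C$.

On the other hand, $A$ has a definite spectral subspace of codimension at most $\nu$. The
vectors $\xi$ which $X_r$ maps into it form a subspace of codimension at most $\nu$, on
which
\[ \|X_r\xi\|^2\le C_{\bf B1}|\xi^*X_r^*AX_r\xi|\le Ch\|\xi\|^2~. \]
By the min--max principle, $\sigma_r^2\le Ch$. Finally,
$r^{m-1}\sigma\le\sigma_r\le\sigma$.
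\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:remez}]
Take $v=v(x)$. No pole of $f$ is closer to $v$ than $\ell_x$, so
$|f(v)|\le\|f\|_{v,\ell_x}$. In \eqref{eq:jensen} we have $n\le m$ at the clean values,
and $n\le k$ on the remaining set of bounded measure. It remains to use \eqref{eq:unit}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:odd}]
Let $\delta(v)=\min(1,\dist(v,Z))$, and put
\[ E=\{v\in I\setminus Z:\ |R(v)|^2<|f(v)|\le2|R(v)|^2\}~,\qquad
   \Theta=\sup_{v\in E}\delta(v)^m|R(v)|^2~. \]

\noindent{\bf The integral is at most $C\Theta^p$.}
The set where $\delta=1$ contributes at most $\Theta^p$. For $a\in Z$ and $i\ge0$, let
$E_{a,i}$ consist of those $v\in E$ for which $a$ is a nearest point of $Z$ and
$2^{-i-1}\le|v-a|<2^{-i}$. On this set $|v-b|$ is comparable to $\max(2^{-i},|a-b|)$ for
every $b\in Z$, so $|R(v)|$ is comparable to $\|R\|_{a,2^{-i}}$. By {\bf A1} and
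$\alpha=mp$,
\[ \int_{E_{a,i}}|R|^{2p}\,d\mu_x\le C\beta_i^p~,\qquad
   \beta_i=2^{-im}\|R\|_{a,2^{-i}}^2~, \]
and $\beta_i\le C\Theta$ unless $E_{a,i}$ is empty.

The sequence $(\beta_i)$ splits into at most $C$ geometric progressions. Because $m$ is
odd, the ratio of each is an odd integer power of $2$, and in particular is not $1$.
Hence the sum of $\beta_i^p$ over the indices with $\beta_i\le C\Theta$ is at most
$C\Theta^p$. Now sum over $a\in Z$.

\vspace{2mm}\noindent{\bf Estimate of $\Theta$.}
Fix $v\in E$ and write $\delta=\delta(v)$. Let $r$ be the largest clean value in
$[\delta,1]$ with $n(r)=m$; such values form a closed set. If there are none, let
$r=\delta$. At the clean values in $(r,1]$ we have $n\le m-1$. Thus \eqref{eq:jensen} and
\eqref{eq:unit} give $|f(v)|\le C(r/\delta)^m\,r^{-(m-1)}|f(w)|$, and therefore
\begin{equation}\label{eq:gain}
\delta^m|R(v)|^2\le C\,r\,|f(w)|~.
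\end{equation}
We claim that there are $R'\in\mathcal R\cup\{R\}$ and $z\in[v,v+1]$ with
\[ \dist(z,Z)\ge r/2~,\qquad\Delta\big(|f(z)|,|R'(z)|^2\big)\ge r^{2m}/C~. \]
If $r$ is clean and $n(r)=m$, take $z=v+r$. The singular value
$\sigma=\|\wedge^{\nu+1}X(z)\|/\|\wedge^\nu X(z)\|$ is comparable to $|R'(z)|$, where $R'$
is the ratio of the minors of orders $\nu+1$ and $\nu$ which have the largest moduli at
$z$. The claim then follows from Proposition~\ref{prop:hankel}. Otherwise $r=\delta$, and
we take $z=v$ and $R'=R$.

For every $b\in Z$ the ratio $|z-b|/|w-b|$ lies in $[r/C,C]$. Since the degrees of $f$ and
$R'$ are bounded in terms of $k$, there is $l=l(k)$ such that
\[ \Delta\big(|f(w)|,|R'(w)|^2\big)\ge r^l/C~. \]
Inserting this bound on $r$ into \eqref{eq:gain}, we obtain the lemma with $\gamma=p/l$.
\end{proof}

\section{Optimality}\label{s:opt}

We prove Theorem~\ref{thm:opt}. The graph is $\mathbb Z$. Let $\mu$ be the law on $[0,1]$
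with $\mu[0,t]=t^\alpha$; it satisfies $\mu(I)\le|I|^\alpha$ for every interval $I$.

\begin{proof}[Proof of (a)]
Let $J$ be the $m\times m$ matrix with ones on the antidiagonal and zeros elsewhere, and
let $N$ be the nilpotent Jordan block of size $m$. The matrix $JN$ is symmetric. Take
\[ A=J\oplus1_{k-m}~,\qquad B=JN\oplus0~,\qquad K=0~,\qquad\mu_x=\mu~. \]
Then $n_-(A)=\lfloor m/2\rfloor=\nu$, and
$\|V(x)^{-1}\|\ge\|(v(x)+N)^{-1}\|\ge v(x)^{-m}$. The first assertion follows by Fatou's
lemma. The second holds because $V(x)$ has an eigenvalue in $[-\epsilon,\epsilon]$
whenever $v(x)\le\epsilon^{1/m}$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $A=1_{k-\nu}\oplus(-1_\nu)$ and $B=K=0$. Let $\pi_n=c\,n^{-2}2^{-qn}$, $n\ge1$, be
normalised to have sum one. With probability $\pi_n$ let $v(x)=2^n+\pi_n^{1/\alpha}w$,
where $w$ has law $\mu$. Then {\bf A2} holds. So does {\bf A1}, because each component
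gives mass at most $|I|^\alpha$ to an interval $I$, and an interval of length less than
one meets at most one component. At $\lambda=2^n$,
\[ \lambda^s\langle\|G_{\lambda+i0}(x,x)\|^s\rangle\ge2^{ns}\,\pi_n^{1-s/\alpha}~. \]
This tends to infinity when $s>q(1-s/\alpha)$, that is, when $s>\alpha q/(\alpha+q)$.
\end{proof}

\begin{proof}[Proof of (c)]
Here $k=m=2\nu$, and we take $\mu_x=\mu$. Identify
$\ell^2(\mathbb Z)\otimes\mathbb C^k$ with $\ell^2(\mathbb Z)$, so that the site $x$
carries the indices $kx+1,\dots,kx+k$. Let $H_0$ be the Jacobi matrix with zero diagonal
and
\[ H_0(i,i+1)=\begin{cases}v(x)~,&i\text{ odd},\ kx<i<kx+k~,\\
   1~,&i\text{ even},\ k\nmid i~,\\ g^{-1}~,&k\mid i~.\end{cases} \]
Let $H=H_0+\mathrm{diag}((-1)^i)$. This operator has the required form, with $A$ the
direct sum of $\nu$ copies of
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $k=2$ its potential is
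unitarily equivalent to \eqref{eq:spencer} with $a=1$. The two summands of $H$
anticommute, so $H^2=1+H_0^2$, and the same holds for restrictions to intervals.

Let $\psi$ be the solution of $H_0\psi=0$ which is supported on the odd indices and has
$\psi(1)=1$. Then
\[ |\psi(k(x+1)+1)|=e^{\chi_x}|\psi(kx+1)|~,\qquad
   \chi_x=\log\big(g\,v(x)^\nu\big)=\log g-\frac\nu\alpha\,\xi_x~, \]
where the $\xi_x=-\alpha\log v(x)$ are independent standard exponential variables. Put
$\eta=g^{-2p}=g^{-\alpha/\nu}$. For a large integer $n$ let
\[ h=\frac{\nu n}{\alpha\eta}~,\qquad\epsilon=e^{-2h}~,\qquad\text{so that}\quad
   \epsilon^p=e^{-n/\eta}~. \]
Since $g>e^{\nu/\alpha}$, we have $\langle\chi_0\rangle>0$. Let
$n'=\lceil2h/\langle\chi_0\rangle\rceil$, and consider the event
\begin{equation}\label{eq:event}
\sum_{0\le x<n'}\chi_x\ge h~,\qquad\sum_{n'\le x<n'+n}\chi_x\le-h~.
\end{equation}
By the law of large numbers, the first condition has probability at least $1/2$ for large
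$n$. The second is independent of the first. It says that a sum of $n$ exponential
variables is at least $t=n/\eta+n\log(1/\eta)$, so its probability is at least
\[ e^{-t}\frac{t^{n-1}}{(n-1)!}\ge\eta\,e^{-n/\eta}\,\frac{n^n}{n!}
   \ge\frac{\eta}{e\sqrt n}\,\epsilon^{p(1-\eta)}~. \]

Let $\tilde\psi$ be the restriction of $\psi$ to the sites $0,\dots,n'+n-1$. The vector
$H_0\tilde\psi$ is supported on the indices $0$ and $k(n'+n)$. On the event
\eqref{eq:event}, both entries have modulus at most $g^{-1}e^{-h}|\psi(kn'+1)|$. Hence
$\|H_0\tilde\psi\|^2\le\epsilon\|\tilde\psi\|^2$.

Repeat the construction with period $n'+n+1$. The resulting vectors have disjoint
supports, and so do their images under $H_0$. By the min--max principle, in a long
interval $H_0^2$ has at least as many eigenvalues in $[0,\epsilon]$ as there are periods
in which the translate of \eqref{eq:event} occurs. Therefore
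\[ \rho\{E:\ 1\le|E|\le1+\epsilon\}\ge c\,n^{-3/2}\,\epsilon^{p(1-\eta)}~, \]
with $c>0$ independent of $n$. As $n$ is proportional to $\log(1/\epsilon)$, this rules
out every H\"older exponent greater than $p(1-\eta)$.
\end{proof}

\end{document}
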